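\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\indi}{\mathds{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\heps}{\widehat{\varepsilon}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\allowdisplaybreaks

\begin{document}
\title{Estimating Watermark Proportions beyond Gumbel--Max:\\ Sharp Sample Complexities for the Inverse Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
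\maketitle

\begin{abstract}
How much of a document came from a watermarked language model? Suppose that the next-token distributions are unknown, except that their entries are at most $1-\Delta$. For the Gumbel--max watermark, the known estimators reach error $\tau$ with $\tau^{-\Theta(1/\sqrt\Delta)}$ tokens from pivotal statistics, or with exponentially many tokens in the vocabulary size $K$ from the full key. We show that these costs belong to the mechanism and not to the problem. For the inverse transform watermark we construct an exactly unbiased estimator whose variance is bounded independently of $K$. We determine the minimax sample complexity, up to universal constants and jointly in all parameters, to be
\[
\frac{\log(1/\delta)}{\Delta\tau^2}\,\min\Big\{K,\ \frac1\Delta,\ \log^2\frac1\tau\Big\}
\]
at confidence $1-\delta$. No distortion-free watermark improves on this by more than a factor of order $\log^2(1/\tau)$. We also determine the sample complexity under the customary scalar pivot, which is $\tau^{-4}$ for large vocabularies. Finally, for the tournament sampling of SynthID-Text at sufficient depth, $\tau^{-2-o(1)}$ tokens suffice with uniform scores and $\tau^{-3-o(1)}$ with binary scores, for every fixed $\Delta$. At any fixed depth the proportion is not identifiable.
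\end{abstract}
\tableofcontents

\section{Introduction}
A watermark ties each token of a large language model (LLM) to a secret pseudorandom key \cite{AK,KGW,KTHL,SynthID}. Documents often have several authors, so a verifier wants the fraction of watermarked tokens as well as a test for their presence \cite{LWH}. The verifier usually cannot see the model's next-token prediction (NTP) distributions. A weak overall signal may then come from a few strongly marked tokens or from many faintly marked ones.

Chai and Wang \cite{CW} studied how hard it is to tell these cases apart under the Gumbel--max watermark. They assume only that every NTP distribution on the vocabulary $\cW$, of size $K$, belongs to
\[
\cP_\Delta=\Big\{P=(p_w)_{w\in\cW}:\ p_w\ge0,\ \sum_wp_w=1,\ \max_wp_w\le1-\Delta\Big\}.
\]
From pivotal statistics, error $\tau$ costs $\tau^{-(2\vee\Theta(1/\sqrt\Delta))}$ tokens in the worst case over vocabularies. From the full key it costs $\tau^{-2}\Delta^{-(K-1)}$ tokens, up to factors depending on $K$. Language models have large $K$ and small $\Delta$, so both bounds are prohibitive. Chai and Wang left other mechanisms open, and noted that the inverse transform is obstructed by the lack of a tractable formula for its pivotal law. We solve that case and give bounds for tournament sampling.

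Put $n=K-1$. A key of the inverse transform watermark \cite{KTHL} is a pair $(U,\pi)$, where $U\sim\mathrm{Unif}(0,1)$ and $\pi:\cW\to\{0,\dots,n\}$ is an independent uniform bijection. The watermarked token is the $w$ for which
\begin{equation}\label{eq:its}
S_{\pi(w)}<U\le S_{\pi(w)+1},\qquad\text{where } S_r=\sum_{v:\,\pi(v)<r}p_v .
\end{equation}
This token has law $P$. We call $R=\pi(w)$ its \emph{rank}.

A document has $N$ positions, each with a fresh independent key. At position $t$, with probability $\varepsilon_t$, the token is watermarked with NTP distribution $P_t\in\cP_\Delta$. Otherwise it is drawn from some $P_t'$ independently of the key. The choice between the two sources is independent of the current key. The target is $\varepsilon=N^{-1}\sum_t\varepsilon_t$.

Our lower bounds hold in the model of \cite{CW}, where $\varepsilon_t\equiv\varepsilon$ and $P_t'=P_t$ is a deterministic sequence. Our upper bounds allow $\varepsilon_t$, $P_t$ and $P'_t$ to depend arbitrarily on the past, and put no restriction on $P'_t$. They therefore cover autoregressive generation and, with $\varepsilon_t\in\{0,1\}$, the realized fraction. We consider two verifiers.
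\begin{enumerate}
\item \textbf{Full observation.} The verifier sees $(U_t,\pi_t,w_t)$ for all $t$.
\item \textbf{Pivotal reduction.} The verifier knows $K$ and sees only the scalar $Y_t=\abs{U_t-R_t/n}$, on which the detectors and estimators of \cite{LRW,LWH} are based.
\end{enumerate}

\subsection{Main Results}
Let $N_{\rm full}$ and $N_{\rm piv}$ be the least sample sizes at which some estimator satisfies $\Prob(\abs{\heps-\varepsilon}>\tau)\le\delta$ uniformly over the model. Throughout, $K\ge2$, $0<\Delta\le1/2$, $0<\tau\le10^{-3}$ and $0<\delta\le1/8$.

\paragraph{Full observation gives a parametric rate for every vocabulary.}
Theorems~\ref{thm:full-up} and~\ref{thm:full-low} show that
\begin{equation}\label{eq:full}
N_{\rm full}\asymp\Psi_{\rm full}\,\frac{\log(1/\delta)}{\tau^2},\qquad
\Psi_{\rm full}=\frac1\Delta\min\Big\{K,\ \frac1\Delta,\ \log^2\frac1\tau\Big\},
\end{equation}
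with universal constants. The dependence on $\Delta$ is at most quadratic, however large $K$ is. Every distortion-free watermark needs order $\log(1/\delta)/(\Delta\tau^2)$ tokens (Claim~\ref{clm:all}). So the inverse transform, with no modification, is nearly optimal among all of them. The estimator uses only the two numbers $(U_t,R_t)$ at each position.

\paragraph{The scalar pivot squares the cost.}
For $\Delta\le1/12$, Theorems~\ref{thm:piv-up} and~\ref{thm:piv-low} show that
\begin{equation}\label{eq:piv}
N_{\rm piv}\asymp\Psi_{\rm piv}\,\frac{\log(1/\delta)}{\tau^2},\qquad
\Psi_{\rm piv}=\max\Big\{\frac1\Delta\min\Big\{K,\frac1\Delta\Big\},\ \min\Big\{K,\frac1\tau\Big\}^2\Big\}.
\end{equation}
When $1/K\le\tau\le\Delta$, replacing $(U,R)$ by $Y$ raises the cost to $\tau^{-4}\log(1/\delta)$.

\paragraph{Tournament exponents do not deteriorate with $\Delta$.}
For fixed $\Delta$, tournament sampling with uniform scores needs $\tau^{-2-o(1)}$ tokens, and $\log_2\log(1/\tau)+O_\Delta(1)$ layers are necessary and sufficient (Theorem~\ref{thm:tour}). For binary scores we prove an upper bound of $\tau^{-3-o(1)}$, which we do not know to be sharp.

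\subsection{Related Work}
\paragraph{Watermark proportions.}
Li et al.\ \cite{LWH} formulated the problem. They showed that the proportion is identifiable from the Gumbel--max and inverse transform pivots, but not from the green-list pivot. Their parametric rates use an auxiliary sample of purely watermarked text, which we do not have. They also proposed a tail-counting estimator in the style of Storey \cite{Storey}. Section~\ref{sec:piv} uses that estimator; our additions are a bias bound uniform over $\cP_\Delta$ and the matching lower bound. The closest work is \cite{CW}, whose formulation we adopt.

Other recent papers address different questions. Ye \cite{Ye} bounds the share of edited watermarked documents in a corpus. Han and Hashimoto \cite{HH} design a new sequence-level watermark for private prevalence estimation. He et al.\ \cite{HZSX} study simultaneous inference for proportions. Wei et al.\ \cite{WBRC} test local proportions, and work with the exact finite-vocabulary law of $Y$. We are not aware of an earlier NTP-agnostic minimax rate for the inverse transform.

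\paragraph{Polynomial methods.}
Lemma~\ref{lem:moment} is a finite-population, differenced form of an identity for random weighted averages in Pitman \cite{Pitman}. Boundary kernels are classical \cite{GM}, and our concentration step is Catoni's \cite{Catoni}. Lower bounds from signed mixing measures are developed in \cite{WY,PW}. From \cite{CW} we take the two priors in Lemma~\ref{lem:twopoint}, the idea of inclusion--exclusion over supports, and the Chebyshev extrapolation behind Theorem~\ref{thm:tour}(c). The two main new devices are a score that matches the degree of a kernel in $R$ to the degree of each polynomial in $U$, and a description of the perturbations that signed mixtures can realize (Lemma~\ref{lem:realize}).

\subsection{Paper Organization}
Sections~\ref{sec:piv} and~\ref{sec:full} construct the estimators, and Section~\ref{sec:low} shows that they are optimal. Section~\ref{sec:tour} treats tournaments. Section~\ref{sec:disc} discusses the scope of the results. The appendices contain the remaining proofs.

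\subsection{Notation}
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ are universal. We write $\E_0$ and $\E_P$ for expectations at an unwatermarked position and at a watermarked one with NTP distribution $P$. Without the watermark, $(U,R)$ has the uniform law $\mu$ on $(0,1)\times\{0,\dots,n\}$. With it, $(U,R)$ has $\mu$-density
\begin{equation}\label{eq:g}
g_P(u,r)=K\,\Prob(S_r<u\le S_{r+1}).
\end{equation}
Reversing $\pi$ shows that both laws are invariant under $(u,r)\mapsto(1-u,n-r)$. We use $\dirac_x$ for a point mass and $(r)_i=r(r-1)\cdots(r-i+1)$. For $0\le i\le n$ we put $e_i(r)=(r)_i/(n)_i$, so that $0\le e_i(r)\le(r/n)^i$ on $\{0,\dots,n\}$. For $1\le j\le K$,
\begin{equation}\label{eq:diff}
K\,\frac{(r+1)_j-(r)_j}{(K)_j}=j\,e_{j-1}(r).
\end{equation}

\section{Estimation from the Scalar Pivot}\label{sec:piv}
\begin{Theorem}\label{thm:piv-up}
$N_{\rm piv}\lesssim\Psi_{\rm piv}\,\tau^{-2}\log(1/\delta)$.
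\end{Theorem}
Each of our estimators averages a score that has mean $1$ without the watermark and mean close to $0$ with it. The next lemma applies to any mechanism. Let $\chi(x)=\max\{-1,\min\{1,x\}\}$.

\begin{Lemma}\label{lem:score}
Let $h$ be a function of one observation with $\E_0h=1$, $\E_0h^2\le V$ and $\E_{P_t}h^2\le V$ for all $t$. Let $h_t$ be its value at position $t$, and set
\[
\heps=1-\frac1{N\lambda}\sum_{t=1}^N\chi(\lambda h_t),\qquad\lambda=\sqrt{\frac{\log(2/\delta)}{NV}} .
\]
With probability at least $1-\delta$,
\[
\Big|\heps-\frac1N\sum_{t=1}^N\varepsilon_t(1-\E_{P_t}h)\Big|\le2\sqrt{\frac{V\log(2/\delta)}N}.
\]
In particular, if $\abs{\E_Ph}\le\tau/2$ on $\cP_\Delta$, then $N\ge16V\tau^{-2}\log(2/\delta)$ suffices for error $\tau$.
\end{Lemma}

A watermarked token rarely has $Y$ near $1$, because a few ranks would have to carry almost all the probability mass.

\begin{Lemma}\label{lem:tail}
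For $0<b\le\Delta/4$, let $h=\indi\{Y>1-b\}/\mu(Y>1-b)$. For every $P\in\cP_\Delta$,
\[
0\le\E_Ph\le4b\,\indi\{b>1/n\},\qquad \max\{\E_0h^2,\E_Ph^2\}\le\min\{K/b,\,2/b^2\}.
\]
\end{Lemma}
Both lemmas are proved in Appendix~\ref{app:first}. Take $b=\min\{\Delta/4,\max\{1/n,\tau/8\}\}$, so that the bias is at most $\tau/2$. If $b=\Delta/4$, then $V\lesssim\Delta^{-1}\min\{K,1/\Delta\}$. Otherwise $V\lesssim\min\{K,1/\tau\}^2$. This proves Theorem~\ref{thm:piv-up}.

\section{Estimation from the Full Key}\label{sec:full}
\begin{Theorem}\label{thm:full-up}
$N_{\rm full}\lesssim\Psi_{\rm full}\,\tau^{-2}\log(1/\delta)$, and the estimator depends only on $(U_t,R_t)_{t\le N}$.
\end{Theorem}
By \eqref{eq:g}, $g_P(u,0)=\#\{w:p_w\ge u\}$. Hence the event $\{R=0,\,U>1-\Delta\}$ never occurs under the watermark. Its null probability is only $\Delta/K$, so counting it is inefficient when $K$ is large. We instead extrapolate to rank $0$ from the other ranks. This is possible because the moments of $g_P$ have a simple form, although $g_P$ does not.

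\begin{Lemma}\label{lem:moment}
Let $P$ be any distribution on $\cW$, and let $J_m$ be the number of distinct tokens among $m\ge1$ independent draws from $P$. Then
\begin{equation}\label{eq:moment}
\int_0^1mu^{m-1}g_P(u,r)\dif u=\E\big[J_m\,e_{J_m-1}(r)\big].
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] If $\varphi$ is a polynomial of degree at most $d$, then $\int\varphi(u)g_P(u,r)\dif u$ is a polynomial in $r$ of degree at most $d$. Its value at $r=0$ is $\sum_w\int_0^{p_w}\varphi$.
\item[(ii)] If $\psi$ is a power series with nonnegative coefficients and $r\le n/2$, then $\int\psi(u)g_P(u,r)\dif u\le\int_0^1\psi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{eq:g}, the left side of \eqref{eq:moment} is $K\,\E[S_{r+1}^m-S_r^m]$. Given $\pi$, $S_r^m$ is the probability that all $m$ draws have rank below $r$. Conditioning on the draws instead gives $\E S_r^m=\E[(r)_{J_m}/(K)_{J_m}]$. Now apply \eqref{eq:diff}. Part (i) follows from $J_m\le m$ and the formula for $g_P(u,0)$. Part (ii) follows from $j\,e_{j-1}(r)\le j2^{1-j}\le1$.
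\end{proof}

For each $d\ge0$, Appendix~\ref{app:aux} gives a kernel $k_d$ supported on $\{r\le n/2\}$ such that
\begin{equation}\label{eq:kernel}
\E_0[k_d(R)q(R)]=q(0)\quad\text{whenever }\deg q\le d,\qquad\E_0k_d(R)^2\le\min\{K,2(d+1)^2\}.
\end{equation}
If $\deg\varphi\le d$, part (i) gives the exact identities
\begin{equation}\label{eq:exact}
\E_0[\varphi(U)k_d(R)]=\int_0^1\varphi,\qquad\E_P[\varphi(U)k_d(R)]=\sum_w\int_0^{p_w}\varphi .
\end{equation}
If $\varphi^2\le\psi$ on $[0,1]$ with $\psi$ as in part (ii), then under both $\E_0$ and $\E_P$, and for every $d$,
\begin{equation}\label{eq:second}
\E\big[\varphi(U)^2k_d(R)^2\big]\le\min\{K,2(d+1)^2\}\int_0^1\psi .
\end{equation}

We would like $\varphi$ to be a density supported on $[1-\Delta,1]$, and no polynomial has this property. However, the price of degree $d$ in \eqref{eq:second} is only polynomial. We can therefore expand a smooth density in polynomials and give each term its own kernel.

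\begin{Proposition}[An exactly unbiased score]\label{prop:unbiased}
There are a score $h(U,R)$ and a nondecreasing function $\Phi:[0,1]\to[0,1]$, vanishing on $[0,1-\Delta]$, such that for every distribution $P$ on $\cW$,
\[
\E_0h=1,\qquad\E_Ph=\Phi(\max_wp_w),\qquad\max\{\E_0h^2,\E_Ph^2\}\lesssim\frac1\Delta\min\Big\{K,\frac1\Delta\Big\}.
\]
\end{Proposition}
Thus $1-N^{-1}\sum_th(U_t,R_t)$ is unbiased for $\varepsilon$ over the whole class $\cP_\Delta$. At moderate accuracy, a single kernel of low degree does better.

\begin{Proposition}[A low-degree score]\label{prop:low}
For every integer $s\ge1$ there is a score $h(U,R)$ with $\E_0h=1$ such that for every $P\in\cP_\Delta$,
\[
\abs{\E_Ph}\le5\cdot2^{-s},\qquad\max\{\E_0h^2,\E_Ph^2\}\lesssim s^2/\Delta .
\]
\end{Proposition}
The proofs are in Appendices~\ref{app:unbiased} and~\ref{app:low}. Theorem~\ref{thm:full-up} follows from Lemma~\ref{lem:score}, applied to the better of the two scores with $s=\lceil\log_2(10/\tau)\rceil$.

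\section{Matching Lower Bounds}\label{sec:low}
Both lower bounds imitate unwatermarked text by a signed mixture of watermarked laws. Put $Z=R/n-U$, so that $Y=\abs Z$, and define
\[
\norm f_{\rm full}=\norm f_{L^2(\mu)},\qquad\norm f_{\rm piv}=\norm[\big]{\E_0[f(U,R)\mid Z]}_{L^2(\mu)} .
\]
For a signed measure $\Sigma$ on $\cP_\Delta$, let $f_\Sigma=\int(g_P-1)\dif\Sigma(P)$.

\begin{Lemma}\label{lem:twopoint}
Suppose that $\Sigma$ has total mass $1$ and $6\tau\norm\Sigma_\TV\le1$. Then, for $\bullet\in\{{\rm full},{\rm piv}\}$,
\[
N_\bullet\ge\frac{\log(1/\delta)}{54\,\tau^2\norm{f_\Sigma}_\bullet^2}.
\]
\end{Lemma}

The next lemma supplies a large family of functions $f_\Sigma$. Let $D_x=\dirac_0-\dirac_x$. For a tuple $a=(a_1,\dots,a_d)$ of positive numbers, set
\[
D_a=D_{a_1}*\dots*D_{a_d},\qquad G_a(u)=D_a\big((-\infty,u]\big).
\]
Thus $G_a=\indi_{[0,a_1)}*D_{a_2}*\dots*D_{a_d}$, which is supported on $[0,\sum_ia_i]$. Write $(\rho\otimes G)(u,r)=\rho(r)G(u)$ and $f^\sharp(u,r)=f(u,r)+f(1-u,n-r)$. By symmetry, $\norm{f^\sharp}_\bullet\le2\norm f_\bullet$. For $\rho=\sum_i\gamma_ie_i$, put $\abs\rho_e=\sum_i\abs{\gamma_i}$.

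\begin{Lemma}[Realizable perturbations]\label{lem:realize}
Let $\sum_{i=1}^da_i\le1/2$ and $a_2,\dots,a_d\ge\Delta$. Let $\rho$ be a polynomial of degree at most $\min\{d,n\}$ with $\E_0\rho(R)=0$. If $a_1\ge\Delta$ or $\rho(n)=0$, there is a signed measure $\Sigma$ on $\cP_\Delta$ with
\[
\Sigma(\cP_\Delta)=-\rho(n),\qquad\norm\Sigma_\TV\le2^{d+1}\abs\rho_e,\qquad f_\Sigma=(\rho\otimes G_a)^\sharp\quad\mu\text{-a.e.}
\]
\end{Lemma}
These two lemmas are proved in Appendices~\ref{app:twopoint} and~\ref{app:realize}. It remains to choose $\rho$ and $a$.

\subsection{The Scalar Pivot}
\begin{Theorem}\label{thm:piv-low}
If $\Delta\le1/12$, then $N_{\rm piv}\gtrsim\Psi_{\rm piv}\,\tau^{-2}\log(1/\delta)$.
\end{Theorem}
The pivot averages over diagonals of the $(u,r)$ rectangle. We choose perturbations that cancel on almost all diagonals.

\begin{Proposition}\label{prop:piv}
Let $\Delta\le1/12$ and $n\ge8$. There is a universal $C_1$ for which the following signed measures of total mass $1$ exist on $\cP_\Delta$.
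\begin{enumerate}
\item[(a)] One with $\norm\Sigma_\TV\le48$ and $\norm{f_\Sigma}^2_{\rm piv}\lesssim\Delta(\Delta+1/n)$.
\item[(b)] For each positive multiple $b\le\Delta$ of $1/n$, one with $\norm\Sigma_\TV\le C_1/b$ and $\norm{f_\Sigma}^2_{\rm piv}\lesssim b^2$.
\end{enumerate}
\end{Proposition}
The proof is in Appendix~\ref{app:piv}. With Lemma~\ref{lem:twopoint}, part (a) gives the first term of $\Psi_{\rm piv}$. For the second term, let $b$ be the least multiple of $1/n$ with $b\ge6C_1\tau$. Then $1/b\asymp\min\{K,1/\tau\}$. If $b\le\Delta$, apply part (b). If $b>\Delta$, the second term is at most a constant times the first. Finally, if $n<8$, then $\Psi_{\rm piv}\asymp1/\Delta$ and Theorem~\ref{thm:full-low} below applies. This proves Theorem~\ref{thm:piv-low}.

\subsection{The Full Key}
\begin{Theorem}\label{thm:full-low}
$N_{\rm full}\gtrsim\Psi_{\rm full}\,\tau^{-2}\log(1/\delta)$.
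\end{Theorem}
A polynomial $\rho$ of degree $d$ with $\rho(n)=-1$ can have squared norm of order $d^{-2}$. To realize it we need $d$ masses, and the norm of $G_a$ can grow exponentially with $d$. We avoid this growth by averaging over the masses.

\begin{Proposition}\label{prop:full}
If $1\le d\le n$ and $8d^2\Delta\le1$, there is a signed measure $\Sigma$ of total mass $1$ on $\cP_\Delta$ with
\[
\norm\Sigma_\TV\le2\cdot16^d,\qquad\norm{f_\Sigma}_{\rm full}^2\le\frac{784\,\Delta}{\min\{K,d^2\}} .
\]
\end{Proposition}
\begin{proof}
Lemma~\ref{lem:legendre} gives a mean-zero $\rho$ of degree at most $d$ with $\rho(n)=-1$, $\abs\rho_e\le8^d$ and $\E_0\rho^2\le4/\min\{K,d^2\}$. Take $a_1=\Delta$ and $a_i=\Delta+d\Delta E_i$ for $2\le i\le d$, with independent standard exponentials $E_i$. The Fourier transform of $\E D_{a_i}$ satisfies, for $\xi\ne0$,
\[
\Big|1-\frac{e^{-\mathrm i\xi\Delta}}{1+\mathrm i\xi d\Delta}\Big|
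\le\frac{\abs{1-e^{-\mathrm i\xi\Delta}}+\abs\xi d\Delta}{\abs\xi d\Delta}\le1+\frac1d .
\]
By Plancherel's theorem, $\norm{\E G_a}_2\le(1+1/d)^{d-1}\sqrt\Delta\le e\sqrt\Delta$.

Let $\Omega=\{\sum_iE_i\le3d\}$. Chernoff's bound gives $\Prob(\Omega^c)\le2^{d-1}e^{-3d/2}\le2^{-d}$. Since $\norm{G_a}_2\le2^{d-1}\sqrt\Delta$ always, the function $G=\E[G_a\mid\Omega]$ has $\norm G_2\le2(e+\frac12)\sqrt\Delta\le7\sqrt\Delta$.

On $\Omega$ we have $\sum_ia_i\le4d^2\Delta\le1/2$, so Lemma~\ref{lem:realize} applies. Average its measures over $a$ conditionally on $\Omega$. The result has mass $1$ and total variation at most $2^{d+1}8^d$. It satisfies $f_\Sigma=(\rho\otimes G)^\sharp$, so $\norm{f_\Sigma}^2_{\rm full}\le4\cdot49\Delta\,\E_0\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full-low}]
For $\Delta\le1/8$, take the largest integer $d$ with
\[
d\le n,\qquad8d^2\Delta\le1,\qquad12\tau\cdot16^d\le1 .
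\]
Then $d\ge1$ and $\min\{K,d^2\}\gtrsim\min\{K,1/\Delta,\log^2(1/\tau)\}$. Apply Proposition~\ref{prop:full} and Lemma~\ref{lem:twopoint}. For $\Delta>1/8$ we have $\Psi_{\rm full}\asymp1$. Let $\Sigma$ be the point mass at $P=(\frac12,\frac12,0,\dots,0)$. Here $g_P(u,r)$ equals $2(1-r/n)$ for $u<1/2$ and $2r/n$ for $u>1/2$, so $\norm{f_\Sigma}_{\rm full}\le1$.
\end{proof}

\section{Tournament Sampling}\label{sec:tour}
We consider the distortion-free form of SynthID-Text \cite{SynthID}, with $m$ layers. The key consists of i.i.d.\ scores $\sigma_l(v)$, for $l\le m$ and $v\in\cW$. The sampler draws $2^m$ independent tokens from $P$ and plays a knockout tournament. In layer $l$ the larger $\sigma_l$ wins each match, and ties are broken by a fair coin. Our estimators use only the scores of the observed token.

\begin{Theorem}\label{thm:tour}
\begin{enumerate}
\item[(a)] Suppose the scores are $\mathrm{Unif}(0,1)$, and let $k=\lceil\log_2(1+\Delta^{-1}\log(2/\tau))\rceil$. If $m\ge k$, then $O(2^{4k^2}\tau^{-2}\log(1/\delta))$ tokens suffice for error $\tau$.
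\item[(b)] Suppose the scores are $\mathrm{Bern}(1/2)$. Let $k$ be the least integer with $\E(1-\Delta)^{2^B-1}\le\tau/2$, where $B\sim\mathrm{Bin}(k,1/2)$. If $m\ge k$, then $O(2^k\tau^{-2}\log(1/\delta))$ tokens suffice. For fixed $\Delta$, $k=(1+o(1))\log_2(1/\tau)$ as $\tau\to0$.
\item[(c)] Let $\Delta\le1/4$. Consider any watermark that draws $M$ independent tokens from $P$ and returns one of them, by a possibly randomized rule depending only on the draws and the key. If
\[
M\le\frac{\log(1/(6\tau))}{3\sqrt\Delta},
\]
then error $\tau$ is unattainable at every sample size, even with full observation. This applies to tournaments with $M=2^m$.
\end{enumerate}
\end{Theorem}
Part (a) again extrapolates a polynomial, now to the point where the observed token has the lowest score in every layer. Binary scores do not allow this extrapolation, and part (b) counts an event instead. The proofs are in Appendices~\ref{app:tour-up} and~\ref{app:tour-low}.

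\section{Discussion}\label{sec:disc}
\paragraph{Comparison with all watermarks.}
Call a watermark distortion-free if its token has law $P$ after averaging over the key, whose law does not depend on $P$. The following elementary bound shows that \eqref{eq:full} leaves at most a factor of order $\log^2(1/\tau)$ to be gained by changing the mechanism.
\begin{Claim}\label{clm:all}
Every distortion-free watermark requires $N\gtrsim\Delta^{-1}\tau^{-2}\log(1/\delta)$.
\end{Claim}
\begin{proof}
Fix $P=(1-\Delta,\Delta,0,\dots,0)$. Let $f_0$ and $f_1$ be the densities of the key and token without and with the watermark. Both laws are within total variation distance $\Delta$ of the law that always outputs the first token, so $\int\abs{f_1-f_0}\le4\Delta$. The $\chi^2$-divergence between proportions $\frac12+3\tau$ and $\frac12$ is $18\tau^2\int(f_1-f_0)^2/(f_0+f_1)\le72\tau^2\Delta$. Conclude as in Appendix~\ref{app:twopoint}.
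\end{proof}

\paragraph{Text that violates the regularity condition.}
Real text contains nearly deterministic positions. Proposition~\ref{prop:unbiased} holds for every $P$, so its estimator concentrates at the same rate around $N^{-1}\sum_t\varepsilon_t\{1-\Phi(\max_wp_{t,w})\}$ without any assumption on the $P_t$. This quantity lies between $N^{-1}\sum_t\varepsilon_t\indi\{P_t\in\cP_\Delta\}$ and $\varepsilon$. It therefore always yields a valid lower confidence bound for $\varepsilon$. The sampler does not use $\Delta$, so the verifier can choose it.

\paragraph{What remains open.}
We have not determined the optimal exponent for tournaments with binary scores; our results place it in $[2,3]$ at unbounded depth. We have not optimized constants. As in \cite{CW}, we assume fresh ideal keys, and unwatermarked tokens that are independent of the current key. Repeated contexts and in-place substitutions \cite{Ye} fall outside this model.

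\appendix
\section{Deferred Proofs for the Upper Bounds}
\subsection{Proofs of Lemmas~\ref{lem:score} and~\ref{lem:tail}}\label{app:first}
\begin{proof}[Proof of Lemma~\ref{lem:score}]
Given the past, $h_t$ has mean $m_t=1-\varepsilon_t(1-\E_{P_t}h)$ and second moment at most $V$. We have $e^{\chi(x)}\le1+x+x^2$ for all real $x$. Hence, for each choice of sign,
\[
\exp\Big(\pm\sum_{i\le t}\{\chi(\lambda h_i)-\lambda m_i\}-t\lambda^2V\Big)
\]
is a supermartingale. By Markov's inequality, $\abs{\sum_t\{\chi(\lambda h_t)-\lambda m_t\}}\le N\lambda^2V+\log(2/\delta)$ with probability at least $1-\delta$. Divide by $N\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $s=\lceil nb\rceil$, so that $(s-1)/n<b$. The event $\{Y>1-b\}$ is the disjoint union of $\{U-R/n>1-b\}$ and its reflection. Therefore
\[
\mu(Y>1-b)=\frac2K\sum_{r<s}\Big(b-\frac rn\Big)\ge\frac{sb}K .
\]
Under the watermark, $U-R/n>1-b$ implies $1-b<U\le S_s$. So the probability of $\{Y>1-b\}$ is at most $2b\,\Prob(S_s>1-b)$.

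Let $c=\sum_{v\ne w}p_vp_w\ge\Delta\ge4b$. Let $T$ be the same sum restricted to pairs whose ranks are both below $s$. Then $\E T=c\,s(s-1)/(Kn)$. If $S_s>1-b$, then $T\ge c-2b\ge c/2$. Markov's inequality gives $\Prob(S_s>1-b)\le2s(s-1)/(Kn)$.

It follows that $\E_Ph\le4(s-1)/n$. This is at most $4b\le1$, and it vanishes when $b\le1/n$. Both second moments are thus at most $K/(sb)\le\min\{K/b,2/b^2\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unbiased}}\label{app:unbiased}
We first use a Jackson kernel to magnify the interval $[1-\Delta,1]$. Let $m=\lceil4/\sqrt\Delta\rceil$, and define
\[
F(\cos^2\theta)=\Big(\frac{\sin m\theta}{\sin\theta}\Big)^2,\qquad0\le\theta\le\pi/2.
\]
Then $F$ is a polynomial of degree $m-1$, and
\[
0\le F(u)\le\min\Big\{m^2,\frac1{1-u}\Big\}\le\frac{2m^2}{1+m^2(1-u)} .
\]
If $1-u\le m^{-2}$, then $m\theta\le\pi/2$, and so $F(u)\ge4m^2/\pi^2$. Hence $\int_0^1F^2\ge16m^2/\pi^4\ge m^2/7$.

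Put $x(u)=\int_0^uF^2/\int_0^1F^2$. This polynomial has degree $2m-1$ and increases from $0$ to $1$. It satisfies
\[
x(1-\Delta)\le\frac7{m^2\Delta}<\frac12,\qquad x'(u)^2\le\psi(u):=\frac{784\,m^4}{(1+m^2-m^2u)^4}.
\]
The function $\psi$ has nonnegative Taylor coefficients, and $\int_0^1\psi\le784m^2/3$.

Fix a $C^\infty$ probability density $\beta$ supported in $[1/2,1]$, independent of all parameters. Expand it on $[0,1]$ in Chebyshev polynomials as $\beta(x)=\sum_{l\ge0}b_lT_l(2x-1)$. The $b_l$ are the cosine coefficients of the smooth periodic function $\beta((1+\cos\theta)/2)$, so $\sum_l(l+1)\abs{b_l}<\infty$. Define
\[
\varphi_l(u)=T_l(2x(u)-1)\,x'(u),\qquad d_l=2m(l+1)-1,\qquad h(u,r)=\sum_{l\ge0}b_l\,\varphi_l(u)\,k_{d_l}(r).
\]
We have $\deg\varphi_l\le d_l$ and $\varphi_l^2\le\psi$. The series converges uniformly, because $\abs{k_d}\le K$ by \eqref{eq:kernel}.

Let $\Phi(p)=\int_0^{x(p)}\beta=\sum_lb_l\int_0^p\varphi_l$. It is nondecreasing, vanishes on $[0,1-\Delta]$, and has $\Phi(1)=1$. Applying \eqref{eq:exact} term by term gives $\E_0h=1$ and $\E_Ph=\sum_w\Phi(p_w)$. Since $\Delta\le1/2$, only the largest $p_w$ can contribute. Finally, Minkowski's inequality and \eqref{eq:second} give, under either law,
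\[
(\E h^2)^{1/2}\lesssim m\sum_l\abs{b_l}\min\{\sqrt K,\,m(l+1)\}\lesssim m\min\{\sqrt K,m\}.
\]
Since $m^2\asymp1/\Delta$, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:low}}\label{app:low}
Let $q=\lceil3/\Delta\rceil$, $d=10s$ and $M(x)=\Prob(\mathrm{Bin}(2s-1,x)\ge s)$. Define
\[
\Phi(p)=2\int_0^{p^q}M(x)\dif x=\sum_{m\ge1}c_mp^m,\qquad h(u,r)=\Phi'(u)\,k_d(r).
\]
Since $M(x)+M(1-x)=1$, we have $\E_0h=\Phi(1)=1$. Since $\Phi'(u)^2\le4q^2u^{2q-2}$, inequality \eqref{eq:second} bounds both second moments by $8q(d+1)^2\lesssim s^2/\Delta$.

The absolute values of the coefficients of $M$ sum to at most $\sum_i\binom{2s-1}i2^{2s-1-i}=3^{2s-1}$. Hence $\sum_m\abs{c_m}\le9^s$. A union bound gives $M(x)\le(4x)^s$. For $p\le1-\Delta$ we have $p^q\le e^{-3}<1/8$, and therefore $0\le\Phi(p)\le2^{1-s}p$.

Put $\kappa_i=\E_0[k_d(R)e_i(R)]$. By \eqref{eq:moment}, $\E_Ph=\sum_mc_m\E[J_m\kappa_{J_m-1}]$. By \eqref{eq:kernel}, $\kappa_0=1$ and $\kappa_i=0$ for $1\le i\le d$. For $i>d$, we use $e_i\le2^{-i}$ on the support of $k_d$ to get
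\[
(i+1)\abs{\kappa_i}\le\sqrt2\,(d+1)(i+1)2^{-i}\le(d+1)(d+2)2^{-d}.
\]
Since $\Prob(J_m=1)=\sum_wp_w^m$, it follows that
\[
\abs{\E_Ph}\le\sum_w\Phi(p_w)+9^s(10s+1)(10s+2)2^{-10s}\le2\cdot2^{-s}+3\cdot2^{-s}.
\]
The last step uses $(10s+1)(10s+2)\le33\cdot4^s$.\qed

\subsection{Proof of Theorem~\ref{thm:tour}(a) and (b)}\label{app:tour-up}
Given the scores of the first $l$ layers, the winners of layer $l$ are i.i.d.\ with some law $P^{(l)}$. Averaging over the scores of layer $l$ turns $P^{(l)}$ into $P^{(l-1)}$, because each of two distinct tokens wins their match with probability $1/2$. For scores that use only the first $k$ layers, we may therefore assume $m=k$. Relative to its null law, the score vector of the output has density
\[
L_P(x)=\sum_w\Prob\big(w\text{ wins}\mid\sigma_1(w)=x_1,\dots,\sigma_k(w)=x_k\big).
\]

\paragraph{Uniform scores.}
Let $M=2^k$. Condition on the $M$ draws, and suppose that they contain $w$ and $j\le M-1$ other distinct tokens. The winner is determined by the order of these tokens in each layer. The orders are independent across layers. In layer $l$, a given order with $i$ tokens below $w$ has probability $x_l^i(1-x_l)^{j-i}/(i!(j-i)!)$. So $L_P$ is a polynomial of degree less than $M$ in each variable. At $x=0$ the token $w$ loses to every other token, and hence $L_P(0)=\sum_wp_w^M\le(1-\Delta)^{M-1}\le\tau/2$.

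Let $\kappa(x)=\sum_{j<M}(2j+1)\mathrm{Leg}_j(1-2x)$, where $\mathrm{Leg}_j$ is the Legendre polynomial. Then $\abs\kappa\le M^2$ on $[0,1]$, and $\int_0^1\kappa q=q(0)$ whenever $\deg q<M$. The score $h=\prod_{l\le k}\kappa(\sigma_l(w))$ has $\E_0h=1$, $\E_Ph=L_P(0)$ and $h^2\le2^{4k^2}$. Apply Lemma~\ref{lem:score}.

\paragraph{Binary scores.}
Take $h=2^k\indi\{\sigma_1(w)=\dots=\sigma_k(w)=0\}$, so that $\E_0h=1$ and $\E_Ph=L_P(0)$. Fix $w$, condition on all its scores being $0$, and let $X_l=P^{(l)}_w$. Let $W_l$ be the fraction of the remaining mass $1-X_l$ that receives score $0$ in layer $l+1$. Then
\[
X_{l+1}=X_l\{X_l+(1-X_l)W_l\}=W_lX_l+(1-W_l)X_l^2 .
\]
Here $W_l\in[0,1]$ has conditional mean $1/2$. For every convex $f$, this gives $\E f(X_{l+1})\le\frac12\E f(X_l)+\frac12\E f(X_l^2)$. Iterating with $f(x)=x^{2^j}$ yields $\E X_k\le\E p_w^{2^B}$.

Summing over $w$, we obtain $\E_Ph\le\E(1-\Delta)^{2^B-1}\le\tau/2$. Both second moments are at most $2^k$, so Lemma~\ref{lem:score} applies. Finally, with $j=\lceil\log_2(1+k/\Delta)\rceil$,
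\[
2^{-k}\le\E(1-\Delta)^{2^B-1}\le e^{-k}+\Prob(B<j)\le2^{1-k}(k+1)^j .
\]
The right side is $2^{-k+O_\Delta(\log^2k)}$, which gives the stated size of $k$.\qed

\section{Deferred Proofs for the Lower Bounds}
\subsection{Proof of Lemma~\ref{lem:twopoint}}\label{app:twopoint}
Average $\Sigma$ over all relabelings of $\cW$. This preserves its mass and $f_\Sigma$, and does not increase its total variation. Define
\begin{equation}\label{eq:priors}
\varepsilon^{(0)}=\frac12,\quad\Lambda_0=\frac{\abs\Sigma}{\norm\Sigma_\TV},\qquad
\varepsilon^{(1)}=\frac12+3\tau,\quad\Lambda_1=\frac{\Lambda_0/2+3\tau\Sigma}{1/2+3\tau}.
\end{equation}
Since $6\tau\norm\Sigma_\TV\le1$, both $\Lambda_i$ are probability measures. Under hypothesis $i$, take proportion $\varepsilon^{(i)}$ and draw the $P_t$ independently from $\Lambda_i$. The observations are then i.i.d., and the $\mu$-densities of $(U,R)$ satisfy
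\[
q_0\ge1/2,\qquad q_1-q_0=3\tau f_\Sigma .
\]

Both priors are invariant under relabeling, which acts transitively on the pairs $(\pi,w)$ of a given rank. So, given $(U,R)$, the pair $(\pi,w)$ is uniform under both hypotheses and carries no further information. The $\chi^2$-divergence of one full observation is thus at most $18\tau^2\norm{f_\Sigma}_{\rm full}^2$. The densities of $Z$ relative to its null law are $\E_0[q_i\mid Z]$. The divergence of $Z$, and hence of $Y$, is therefore at most $18\tau^2\norm{f_\Sigma}^2_{\rm piv}$.

An estimator with error $\tau$ gives a test whose two error probabilities sum to at most $2\delta$. By the Bretagnolle--Huber inequality \cite[Lemma~2.6]{Tsy}, this sum is at least $\frac12e^{-N\cdot\mathrm{KL}}$, and $\mathrm{KL}\le\chi^2$. Finally, $\log(1/(4\delta))\ge\frac13\log(1/\delta)$ for $\delta\le1/8$.\qed

\subsection{Proof of Lemma~\ref{lem:realize}}\label{app:realize}
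For $1\le i\le n$, put $\rho_i=(i+1)e_i-ie_{i-1}$. Summing \eqref{eq:diff} over $r$ gives $\E_0e_i(R)=1/(i+1)$. Hence $\E_0\rho_i(R)=0$, and also $\rho_i(n)=1$.

\paragraph{Step 1: an exact formula for the density.}
Let $z=(z_1,\dots,z_j)$ have positive entries with sum at most $1/2$, where $j\le n$. Let $P[z]$ give mass $z_i$ to token $i$, and the remaining mass to one distinguished token. Write $z_I$ for the subtuple indexed by $I$.

Let $\nu_r$ be the law of $S_r$ restricted to the event that the distinguished token has rank at least $r$. On this event, $\dirac_{S_r}$ is the convolution of the measures $\dirac_0-\indi\{\pi(i)<r\}D_{z_i}$. Expanding the convolution, with $D_{z_\emptyset}=\dirac_0$, gives
\[
\nu_r=\sum_{I\subseteq[j]}(-1)^{\abs I}\alpha_{\abs I}(r)D_{z_I},\qquad\alpha_i(r)=\frac{(r)_i}{(K)_i}-\frac{(r)_{i+1}}{(K)_{i+1}} .
\]
On the complementary event, reversing $\pi$ shows that $1-S_r$ has law $\nu_{K-r}$, of total mass $\alpha_0(K-r)$. So for almost every $u\in(0,1)$,
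\[
\Prob(S_r<u)=\alpha_0(r)+\sum_{I\ne\emptyset}(-1)^{\abs I}\big\{\alpha_{\abs I}(r)G_{z_I}(u)-\alpha_{\abs I}(K-r)G_{z_I}(1-u)\big\}.
\]
By \eqref{eq:diff}, $K\{\alpha_i(r)-\alpha_i(r+1)\}$ equals $\rho_i(r)$ for $i\ge1$, and equals $1$ for $i=0$. Since $g_P(u,r)=K\{\Prob(S_r<u)-\Prob(S_{r+1}<u)\}$, we obtain
\[
g_{P[z]}-1=\sum_{I\ne\emptyset}(-1)^{\abs I}(\rho_{\abs I}\otimes G_{z_I})^\sharp .
\]
The same formula holds for every subtuple of $z$. M\"obius inversion therefore gives
\begin{equation}\label{eq:mobius}
(\rho_j\otimes G_z)^\sharp=\sum_{\emptyset\ne I\subseteq[j]}(-1)^{\abs I}\,(g_{P[z_I]}-1).
\end{equation}
The coefficients on the right sum to $-1$.

\paragraph{Step 2: merging masses.}
Fix $j\le\min\{d,n\}$, and write $a(C)=\sum_{i\in C}a_i$. Expanding $D_{a_j}*\dots*D_{a_d}$ gives
\[
G_a=\sum_{\emptyset\ne C\subseteq\{j,\dots,d\}}(-1)^{\abs C+1}G_{(a_1,\dots,a_{j-1},a(C))},
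\]
with coefficients that sum to $1$. Apply \eqref{eq:mobius} to each term. This produces a signed measure $\Sigma_j$ on distributions over $\cW$ with
\[
f_{\Sigma_j}=(\rho_j\otimes G_a)^\sharp,
\]
total mass $-1$, and total variation at most $2^{d-j+1}2^j=2^{d+1}$.

In each distribution that occurs, the non-distinguished tokens have total mass at most $1/2\le1-\Delta$. This total is at least $\Delta$ whenever it involves one of $a_2,\dots,a_d$. So the only term that can lie outside $\cP_\Delta$ is $P[(a_1)]$, and only if $a_1<\Delta$. Its coefficient in $\Sigma_j$ is $-1$. For $j=1$ it comes from $C=\{1\}$, and for $j\ge2$ it comes from $I=\{1\}$, summed over all $C$.

\paragraph{Step 3: general $\rho$.}
If $\rho=\sum_i\gamma_ie_i$ has mean zero, comparing coefficients gives $\rho=\sum_{j\ge1}c_j\rho_j$ with $c_j=\sum_{i\ge j}\gamma_i/(i+1)$. Hence $\sum_j\abs{c_j}\le\abs\rho_e$ and $\sum_jc_j=\rho(n)$. Take $\Sigma=\sum_jc_j\Sigma_j$. It has the required mass, total variation and $f_\Sigma$. If $a_1<\Delta$, the coefficient of $P[(a_1)]$ is $-\rho(n)=0$. In either case $\Sigma$ is supported on $\cP_\Delta$.\qed

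\subsection{Proof of Proposition~\ref{prop:piv}}\label{app:piv}
Given $Z=z$, the null conditional mean of $f$ is proportional to the diagonal sum $\sum_{r=0}^nf(r/n-z,r)$, where $f$ is extended by zero for $u\notin[0,1]$.

\begin{Lemma}\label{lem:diag}
Let $\rho$ be a polynomial, and let $F$ be supported in a closed interval $I\subseteq[0,1]$ of length $\ell$. Suppose that $\sum_{r\in\mathbb Z}\rho(r)F(r/n-z)=0$ for all $z$. Then
\[
\norm{\rho\otimes F}_{\rm piv}^2\le2(\ell+1/n)\max_{0\le r\le n}\rho(r)^2\,\norm F_2^2 .
\]
\end{Lemma}
\begin{proof}
If $z+I$ contains neither $0$ nor $1$, then it lies inside $(0,1)$ or outside $[0,1]$. In both cases the diagonal sum vanishes. By Jensen's inequality, the left side is at most $\E_0[\rho(R)^2F(U)^2;\,\{0,1\}\cap(Z+I)\ne\emptyset]$. On this event, $U\in I$ forces $R/n$ to be within $\ell$ of $0$ or $1$. At most $2(n\ell+1)$ of the $K$ ranks have this property.
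\end{proof}

The hypothesis holds whenever $F$ is a bounded compactly supported function convolved with $\deg\rho+1$ finitely supported measures of total mass zero on $\frac1n\mathbb Z$. Indeed, summation by parts against each such measure lowers the degree of $\rho$.

\paragraph{Part (a).}
Let $c=\lceil n\Delta\rceil/n$, $a=(\Delta,c,c)$ and $\rho=1-2e_1$. Then $\sum_ia_i\le3\Delta+2/n\le1/2$. Lemma~\ref{lem:realize} gives a measure of mass $1$ with total variation at most $48$. The function $G_a=\indi_{[0,\Delta)}*D_c*D_c$ satisfies Lemma~\ref{lem:diag} with $\ell\le3c$ and $\norm{G_a}_2^2\le16\Delta$. Hence $\norm{f_\Sigma}_{\rm piv}^2\lesssim c\Delta\le\Delta(\Delta+1/n)$.

\paragraph{Part (b).}
Define
\[
v_3(r)=\frac{(r+1)(n-r)(2r+1-n)}{n(n-1)}=-(r+1)\{1-3e_1(r)+2e_2(r)\},
\]
and $v_2(r)=v_3(r)-v_3(r-1)=-1+6e_1(r)-6e_2(r)$. We have $v_3(-1)=v_3(n)=0$ and $v_3(n-1-r)=-v_3(r)$. So both polynomials have mean zero on $\{0,\dots,n\}$. Also $v_2(n)=-1$ and $\abs{v_2}_e=13$. The identity $(r+1)e_i=(n-i)e_{i+1}+(i+1)e_i$ gives $\abs{v_3}_e\le6K$.

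Write $b=s/n$, and let $\nu$ be the uniform probability measure on $\{1/n,\dots,s/n\}$. Then
\[
\dirac_0-(\dirac_0-\nu)^{*4}=\nu*\Gamma,\qquad\Gamma=4\dirac_0-6\nu+4\nu^{*2}-\nu^{*3}.
\]
The measure $\Gamma$ is supported on $[0,3b]$ and has total variation at most $15$. Set
\[
G=G_{(\Delta,\Delta)},\qquad H_0=\nu*\Gamma*G,\qquad H(u)=H_0(u+1/n),\qquad f=v_2\otimes G+v_3\otimes(H-H_0).
\]
The functions $G$, $H_0$ and $H$ are supported in $[0,1/2]$.

We first realize $f^\sharp$. By Lemma~\ref{lem:realize}, the first term of $f$ is realized with mass $1$ and total variation at most $104$. For the second term,
\[
H-H_0=\frac1s\,\Gamma*D_b*G,\qquad\dirac_y*D_b=D_{y+b}-D_y,\qquad D_0=0.
\]
So $H-H_0$ is a linear combination of functions $G_{(y,\Delta,\Delta)}$ with $0<y\le4b$, whose coefficients have absolute sum at most $30/s$. Since $v_3(n)=0$ and $4b+2\Delta\le1/2$, Lemma~\ref{lem:realize} realizes the second term with mass $0$ and total variation $O(K/s)=O(1/b)$. The sum $\Sigma$ of the two measures has mass $1$, total variation $O(1/b)$, and $f_\Sigma=f^\sharp$.

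It remains to bound $\norm f_{\rm piv}$. Rearranging,
\[
f(u,r)=v_2(r)(G-H_0)(u)+\big\{v_3(r)H(u)-v_3(r-1)H(u-1/n)\big\}.
\]
Along every diagonal, the expression in braces telescopes to zero, because $v_3(-1)=v_3(n)=0$. Next, let $F$ be the distribution function of $(\dirac_0-\nu)^{*4}$. Then
\[
(G-H_0)(u)=F(u)-2F(u-\Delta)+F(u-2\Delta).
\]
The function $F$ is supported on $[0,4b]$ and bounded by $16$. It is the convolution of $(\dirac_0-\nu)^{*3}$ with the compactly supported distribution function of $\dirac_0-\nu$. Lemma~\ref{lem:diag} therefore applies to $v_2$ and each of the three translates, with $\ell=4b$ and $\norm F_2^2\lesssim b$. Since $1/n\le b$, we conclude that $\norm{f_\Sigma}_{\rm piv}^2\lesssim b^2$.\qed

\subsection{Proof of Theorem~\ref{thm:tour}(c)}\label{app:tour-low}
Let $P_z=(1-z,z,0,\dots,0)$, and let $\zeta$ be the law of the key. The joint law of the key and the watermarked token under $P_z$ is a polynomial in $z$ of degree at most $M$, with signed measures as coefficients. At $z=0$ it equals $\zeta\otimes\dirac_1$.

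Let $z_0,\dots,z_M$ be the Chebyshev extremal nodes of $[\Delta,1-\Delta]$. Lagrange interpolation gives weights $\alpha_i$ with $q(0)=\sum_i\alpha_iq(z_i)$ whenever $\deg q\le M$. The weights alternate in sign, as do the values of the rescaled Chebyshev polynomial at the nodes. Hence
\[
\sum_i\abs{\alpha_i}=T_M\Big(\frac1{1-2\Delta}\Big)\le e^{3M\sqrt\Delta}\le\frac1{6\tau}.
\]
Here we used $\operatorname{arccosh}(1+y)\le\sqrt{2y}$ and $\Delta\le1/4$.

Put $\Sigma=\frac12\sum_i\alpha_i(\dirac_{P_{z_i}}+\dirac_{P_{1-z_i}})$, which has mass $1$. The watermarked law averaged over $\Sigma$ is $\zeta\otimes\mathrm{Unif}\{1,2\}$. Define the two hypotheses by \eqref{eq:priors}. Both priors are symmetric in the first two tokens, so the unwatermarked law under either prior is also $\zeta\otimes\mathrm{Unif}\{1,2\}$. The two hypotheses therefore give identical laws for the data, while their proportions differ by $3\tau$.\qed

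\section{Auxiliary Facts on Discrete Legendre Polynomials}\label{app:aux}
The Hahn polynomials with both parameters equal to zero \cite[Section~9.5]{KLS} are
\[
Q_j(r)=\sum_{i=0}^j(-1)^i\binom ji\binom{j+i}i e_i(r),\qquad0\le j\le n.
\]
They are orthogonal under the uniform law on $\{0,\dots,n\}$, and satisfy $Q_j(0)=1$ and $Q_j(n-r)=(-1)^jQ_j(r)$. Their norms are given by
\[
\lambda_j:=\frac1{\E_0Q_j(R)^2}=(2j+1)c_j,\qquad c_j=\prod_{i=1}^j\frac{K-i}{K+i}.
\]
For $j\ge1$ we have $\lambda_j=(K-j)c_{j-1}-(K-j-1)c_j$. Therefore
\begin{equation}\label{eq:L}
L_d:=\sum_{j=0}^d\lambda_j=K-(K-d-1)c_d\le\min\{K,(d+1)^2\},\qquad0\le d\le n.
\end{equation}
By orthogonality, $\sum_{j\le d}\lambda_jQ_j$ reproduces the value at $0$ of every polynomial of degree at most $d$, and its squared norm is $L_d$.

To obtain the kernel $k_d$ in \eqref{eq:kernel}, apply this construction on $\{0,\dots,n'\}$, where $n'=\lfloor n/2\rfloor$, with degree $\min\{d,n'\}$. Multiply the result by $K/(n'+1)\le2$, and extend it by zero. If $d\ge n'$, it reproduces the value at $0$ of every function. The norm bound follows from \eqref{eq:L} with $n'+1$ in place of $K$.

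\begin{Lemma}\label{lem:legendre}
For $1\le d\le n$, the polynomial $\rho=-(L_d-1)^{-1}\sum_{j=1}^d(-1)^j\lambda_jQ_j$ satisfies
\[
\E_0\rho(R)=0,\qquad\rho(n)=-1,\qquad\abs\rho_e\le8^d,\qquad\E_0\rho(R)^2\le\frac4{\min\{K,d^2\}} .
\]
\end{Lemma}
\begin{proof}
The first two identities follow from orthogonality and $Q_j(n)=(-1)^j$. The third bound holds because $\rho$ is a convex combination of the polynomials $\pm Q_j$, and $\abs{Q_j}_e\le2^j4^j$. Finally, $\E_0\rho^2=1/(L_d-1)$. The inequality $(1-x)/(1+x)\le e^{-2x}$ gives $c_d\le e^{-d^2/K}$. By \eqref{eq:L},
\[
L_d-1\ge(K-1)(1-c_d)\ge\frac K2\cdot\frac12\min\Big\{1,\frac{d^2}K\Big\}.\qedhere
\]
\end{proof}

\end{document}
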